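\documentclass{elsart}
\usepackage{amsmath,amssymb}

\newcommand{\kt}{k_{\perp}}
\newcommand{\pt}{p_{\perp}}
\newcommand{\dd}{{\rm d}}
\newcommand{\A}{{\rm A}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cO}{{\cal O}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bP}{\mathbf{P}}

\begin{document}
\begin{frontmatter}
\title{Measuring gluon shadowing with prompt photons\\
and their recoil energy flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nuclear production ratio of isolated photons is known to approximate the
gluon ratio $R_G$. It is shown that the relation becomes exact at leading order
when each photon is given an explicit weight, linear in the recoiling energy
flow. The weighted cross section measures the nuclear gluon density in a chosen
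window of $x$, at any rapidity and with no contribution from nuclear quarks. The
weight involves no jet, fragmentation function or parton density. It also cancels
the power corrections $(Q_s^2/Q^2)^m$ from eikonal multiple scattering in the
gluon channel, for every $m$. At leading twist the relation can be extended to
any fixed order in $\alpha_s$, using proton parton densities only. The
forward-over-backward ratio gives $R_G/R_{F_2}$ with the same accuracy from
$p$--A data alone.
\end{abstract}
\end{frontmatter}

\section{Why and how to go beyond the inclusive photon ratio}

The ratio of the gluon density per nucleon in a nucleus to that in a proton,
\begin{equation}
R_G(x,\mu^2)=G^\A(x,\mu^2)\big/G^p(x,\mu^2),
\end{equation}
enters most predictions for hard processes in nuclear collisions. It is usually
obtained from global fits~\cite{fits}. An observable that equals $R_G$ would
allow these fits to be checked point by point. It would be most useful at small
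$x$ and at scales not far above the saturation scale $Q_s$, where shadowing is
largest.

Arleo and Gousset~\cite{AG} proposed isolated photons for this purpose. For a
photon of transverse momentum $\kt=x_\perp\sqrt s/2$ and rapidity $y\gtrsim2.5$,
they obtained
\begin{equation}\label{eq:AG}
R_{p\A}(y)\simeq R_G(x_\perp e^{-y}),\qquad
\frac{\sigma_{p\A}(+y)}{\sigma_{p\A}(-y)}\simeq
\frac{R_G(x_\perp e^{-y})}{R_{F_2}(x_\perp e^{y})}.
\end{equation}
With a given set of nuclear densities, these relations agreed with a
next-to-leading order (NLO) calculation to about 5\% at the LHC. They are
nevertheless approximate already at leading order (LO). They assume that $R_G$
varies slowly, they neglect two of the three partonic channels, and they ignore
multiple scattering. Later work has addressed these points separately:
\begin{itemize}
\item {\bf Inclusive and isolated photons} at forward rapidity were analysed in
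Ref.~\cite{HEP}. The cross section receives contributions from a broad range of
$x$, with a tail towards large values.
\item {\bf Jets} fix the partonic kinematics, in photon+jet~\cite{KKP} or
dijet~\cite{SRZ} production. The closest approach to a direct measurement of
$R_G$ that we know of is that of Yang, Ru and Zhang~\cite{YRZ}, who subtract
inclusive $Z$ production from $Z$+jet production. The subtraction uses a
coefficient computed from parton densities, and assumes similar nuclear effects
in the quark channels of the two processes. The scale is of the order of the
$Z$ mass.
\item {\bf Multiple scattering} is resummed in the colour glass
condensate~\cite{GJ,DMXY,DLM}. There the photon--jet imbalance measures the
dipole gluon distribution~\cite{DMXY}. Jets of a few GeV cannot be reliably
reconstructed, however, and the photon spectrum alone has corrections in powers
of $Q_s^2/\kt^2$~\cite{Fu}.
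\item {\bf Photon--hadron energy correlators} need neither jets nor fragmentation
functions~\cite{KKLP}. They have been studied as functions of the azimuthal
angle. They record the direction of the recoiling parton, but do not give its
momentum, and hence $x$, event by event.
\end{itemize}

In this Letter we show that the direction of the recoil is sufficient. We
construct one weight $W$, linear in the energy flow, with the following
properties.
\begin{enumerate}
\item[(i)] At LO, the two relations~(\ref{eq:AG}) are replaced by identities,
Eqs.~(\ref{eq:ratio}) and~(\ref{eq:fb}), which hold for arbitrary parton
densities and at any rapidity.
\item[(ii)] Eikonal multiple scattering in the gluon channel gives no power
correction to these identities, at any twist, Eq.~(\ref{eq:main}).
\item[(iii)] At leading twist, the perturbative corrections can be removed to any
fixed order without knowing any nuclear density, Eq.~(\ref{eq:allorders}).
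\end{enumerate}
The main new step is~(ii), which rests on an inversion formula for averages over
circles. All results are analytic.

\section{Photon and recoil production in $p$--A collisions}

\subsection{Collinear cross section}

Let the proton move towards positive rapidity in the nucleon--nucleon
centre-of-mass frame. Nuclear cross sections and densities are taken per nucleon.
The photon has momentum $k$, transverse momentum $\bk$, rapidity $y$ and azimuth
$\phi$. For the recoiling parton we write $p$, $\bp$, $y'$ and $\phi'$. The
acoplanarity is $\psi=\phi'-\phi-\pi$, taken in $(-\pi,\pi]$. We define
\begin{equation}\label{eq:kin}
\xi_{1,2}=\frac{\kt e^{\pm y}}{\sqrt s},\qquad
x_{1,2}=\xi_{1,2}+\frac{\pt e^{\pm y'}}{\sqrt s},\qquad
v=\frac{\xi_1}{x_1},\qquad \bq=\bk+\bp .
\end{equation}
The squared mass of the pair is
\begin{equation}\label{eq:M}
M^2=2\kt\pt\left[\cosh(y-y')+\cos\psi\right]=x_1x_2s-\bq^2 .
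\end{equation}
The photon is isolated in a smooth cone~\cite{Frixione} of radius
$R_{\rm iso}<\pi/2$, with an energy threshold proportional to $\kt$. There is
then no fragmentation component.

At LO in collinear factorization, $\bq=0$ and $\kt^2=v(1-v)M^2$. The standard
Compton and annihilation cross sections add up to
\begin{equation}\label{eq:LO}
\frac{\dd\sigma}{\dd x_1\,\dd x_2\,\dd v}
=\cN\,\frac{s^2}{\kt^2M^2}\;x_1x_2\sum_{n=1}^3\cL_n(x_1,x_2)\,H_n(v),
\qquad \cN=\frac{\pi\alpha\alpha_s}{3s}.
\end{equation}
The three channels are
\begin{equation}\label{eq:channels}
\begin{aligned}
\cL_1&=F^p(x_1)\,G^\A(x_2), & H_1&=v\,[1+(1-v)^2],\\
\cL_2&=G^p(x_1)\,F^\A(x_2), & H_2&=(1-v)(1+v^2),\\
\cL_3&=\textstyle\sum_j e_j^2\,f^p_{\bar\jmath}(x_1)\,f^\A_j(x_2),\qquad
& H_3&=\tfrac83\,[v^2+(1-v)^2].
\end{aligned}
\end{equation}
Here $j$ runs over quarks and antiquarks, and $F=\sum_je_j^2f_j$ is equal to
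$F_2/x$ at this order. The inclusive photon spectrum is an integral over $v$ with
$x_2=\xi_2/(1-v)$. The first relation in~(\ref{eq:AG}) follows by keeping only
$\cL_1$ and setting $v=1/2$ in the argument of $R_G$.

\subsection{Multiple scattering}

In the first channel, the quark can exchange any number of gluons with the
nucleus. In the eikonal approximation, and at LO, these exchanges sum
to~\cite{GJ,DMXY,DLM}
\begin{equation}\label{eq:hybrid}
\frac{\dd\sigma_1}{\dd x_1\,\dd v\,\dd^2\bk\,\dd^2\bq}
=\frac{\alpha\alpha_s}{3}\,F^p(x_1)\,H_1(v)\,
\frac{\cG^\A(x_2,|\bq|)}{\bk^2\,\bP^2},\qquad \bP=\bk-v\bq .
\end{equation}
This is Eq.~(4) of Ref.~\cite{DLM}, integrated over impact parameter, with the
same $x_1$ and $x_2$. It is written in terms of the dipole gluon distribution
$\cG$, called $xG^{(2)}$ in Eq.~(7) of Ref.~\cite{DMXY}. At this accuracy the
gluon density is
\begin{equation}\label{eq:Gint}
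xG(x,\mu^2)=\int_{|\bq|<\mu}\dd^2\bq\;\cG(x,|\bq|).
\end{equation}
We shall not need a model for $\cG$.

The origin of the power corrections is visible in Eq.~(\ref{eq:hybrid}). For
$v|\bq|<\kt$, the average of $1/\bP^2$ over the azimuth of $\bq$ is
$1/(\kt^2-v^2\bq^2)$. The inclusive spectrum therefore contains all the terms
$v^{2m}\langle|\bq|^{2m}\rangle/\kt^{2m}$. The dependence of $x_2$ on $\bq$
produces further ones. Since $\langle\bq^2\rangle$ grows with $Q_s^2$, these
terms do not cancel in $R_{p\A}$.

Let $\chi$ be the angle between $\bP$ and $\bq$. One has $\bP^2=v(1-v)M^2$. At
fixed $x_1$, $v$ and $\bq$, it follows that
$\dd^2\bk/\bP^2=x_1s\,\dd x_2\,\dd\chi/(2M^2)$, and Eq.~(\ref{eq:hybrid}) becomes
\begin{equation}\label{eq:hybrid2}
\dd\sigma_1=\cN\,\frac{s^2}{\kt^2M^2}\;x_1F^p(x_1)\,\cG^\A(x_2,|\bq|)\,H_1(v)\;
\dd x_1\,\dd x_2\,\dd v\,\dd^2\bq\,\frac{\dd\chi}{2\pi},
\end{equation}
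for $\bq^2<x_1x_2s$. Events weighted by $\kt^2M^2$ are thus uniformly distributed
in $\chi$. By Eq.~(\ref{eq:M}) this weight is linear in $\pt$, so it can be
measured from the energy flow.

\subsection{Information carried by the recoil direction}

The photon momentum and the direction of the recoil determine $\xi_1$ and the two
quantities
\begin{equation}\label{eq:zeta}
\zeta=\frac{1}{1+e^{\,y'-y-i\psi}},\qquad
\lambda=\frac{\xi_2}{|1-\zeta|^2}.
\end{equation}
The away side $|\psi|<\pi/2$ corresponds to ${\rm Re}(1/\zeta)>1$, which is the
disc
\[
D=\left\{\,|\zeta-\tfrac12|<\tfrac12\,\right\}.
\]

To relate these quantities to the partonic ones, we treat transverse vectors as
complex numbers and set $a=e^{-y+i\phi}$, $b=e^{-y'+i\phi'}$. Then
$\zeta=b/(b-a)$, and
\[
\bk=x_1\sqrt s\;va,\qquad \bq=x_1\sqrt s\,[va+(1-v)b],\qquad
\bP=x_1\sqrt s\;v(1-v)(a-b).
\]
Hence $v-\zeta=v(1-v)\,\bq/\bP$ and $1-\zeta=(1-v)\,\bk/\bP$. With
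$\epsilon=|\bq|^2/(x_1x_2s)$, this gives
\begin{equation}\label{eq:circle}
\xi_1=vx_1,\qquad \lambda=x_2\,\frac{1-\epsilon}{1-v},\qquad
\zeta=v-r\,e^{i\chi},\qquad r^2=v(1-v)\,\frac{\epsilon}{1-\epsilon}.
\end{equation}
When $\chi$ varies at fixed $(x_1,x_2,v,|\bq|)$, {\it the quantities $\xi_1$ and
$\lambda$ stay fixed, and $\zeta$ runs uniformly over a circle centred at $v$}.
The centre and the radius give back the momentum fractions:
\begin{equation}\label{eq:xfromcircle}
x_1=\frac{\xi_1}{v},\qquad x_2=\frac{\lambda\,[\,v(1-v)+r^2\,]}{v}.
\end{equation}
The circle lies in $D$ when $r<\min(v,1-v)$, that is, when
\begin{equation}\label{eq:inside}
\epsilon<v<1-\epsilon .
\end{equation}

\section{Extracting the nuclear gluon density}

\subsection{Weighted photons and the gluon ratio}
\label{se:weight}

We first choose the momentum fractions $\bar x_1$, $\bar x_2$ to be probed and a
resolution $\Delta>0$. They define the window
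\begin{equation}
\Phi(x_1,x_2)=\varphi_1(x_1)\,\varphi_2(x_2),\qquad
\varphi_i=e^{-L_i-L_i^2/2\Delta^2},\qquad L_i=\ln\frac{x_i}{\bar x_i}.
\end{equation}
The hard scale is $Q^2=\bar x_1\bar x_2s$. The coupling and all densities are
evaluated at $\mu=Q/2$. For any density $G$ we write
$\langle G\rangle_i=\int_0^1\dd x\,\varphi_i(x)\,xG(x,\mu^2)$.

The channels are separated by a weight in $v$, as in the method of moments for
angular distributions (see e.g.\ Ref.~\cite{DDF}). Let $c=2v-1$ and
\[
\omega(v)=\frac{1}{\sqrt{2\pi}\;v(1-v)}
\exp\left(-\frac12\ln^2\frac{v}{1-v}\right),\qquad
m_l=\int_0^1\dd v\;\omega\,c^{\,l}.
\]
The function $\omega$ is a probability density, even in $c$. We set
\begin{equation}\label{eq:w}
w(v)=\omega(v)\left[\frac23-\frac{2(1+m_2)}{3(m_4-m_2^2)}\,(c^2-m_2)
+\frac{4c}{3m_2+m_4}\right].
\end{equation}
The integrals of $w$ against $1$, $c^2$ and $c(3+c^2)$ are $2/3$, $-2/3$ and $4$.
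Since $H_{1,2}=[5-c^2\pm c(3+c^2)]/8$ and $H_3=4(1+c^2)/3$, we get
\begin{equation}\label{eq:dual}
\int_0^1\dd v\;w(v)\,H_n(v)=\delta_{n1}.
\end{equation}

With a reconstructed jet, one would now weight each event by
$\kt^2M^2\,\Phi(x_1,x_2)\,w(v)$. Without a jet, $x_1$, $x_2$ and $v$ are unknown.
Guided by Eq.~(\ref{eq:xfromcircle}), we introduce
\begin{equation}\label{eq:g}
g(z,\rho)=\Phi\!\left(\frac{\xi_1}{z},\frac{\lambda\rho}{z}\right)w(z),
\end{equation}
in which $\xi_1$ and $\lambda$ are parameters. With principal logarithms, $g$ is
holomorphic for $z\in D$ and ${\rm Re}\,\rho>0$. For $\zeta=t+iu\in D$ we define
\begin{equation}\label{eq:f}
f=\tfrac12\,g\big(\zeta,\zeta(1-\zeta)\big)
+\tfrac12\,g\big(\bar\zeta,\bar\zeta(1-\bar\zeta)\big)
+u\int_{-u}^{u}\dd\tau\;\frac{\partial g}{\partial\rho}(z_\tau,\rho_\tau),
\end{equation}
where
\[
z_\tau=t+i\tau,\qquad
\rho_\tau=z_\tau(1-z_\tau)+u^2-\tau^2=t(1-t)+u^2+i\tau(1-2t).
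\]
These arguments lie in the domain of $g$. The function $f$ is real and depends
only on $\kt$, $y$, $y'$ and $\psi$.

The weight of an event is a sum over the particles $h$ that accompany the photon,
\begin{equation}\label{eq:W}
W=\sum_h p_{\perp h}\,\cW(y_h,\psi_h),\qquad
\cW(y',\psi)=\frac{2\kt^3}{s^2}\left[\cosh(y-y')+\cos\psi\right]f .
\end{equation}
So far $\cW$ is defined on the away side only. For $|\psi|\ge\pi/2$ we take
\begin{equation}\label{eq:near}
\cW(y',\psi)=-B(\psi)\int_{-\pi/2}^{\pi/2}\dd\psi'\;\cW(y',\psi'),
\end{equation}
where $B$ is a smooth function of unit integral, supported in
$\pi/2<|\psi|<\pi-R_{\rm iso}$. Equation~(\ref{eq:W}) then defines $f$ outside
$D$ as well. With this choice $\cW$ vanishes in the isolation cone. Its azimuthal
average is zero at each rapidity, so an underlying event that is uniform in
azimuth outside the cone does not contribute on average.

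Since $W$ is linear in the momenta at fixed direction, it is unchanged by
collinear splitting and by soft emission. No fragmentation function is needed, as
for other energy correlators~\cite{KKLP}. We study $\sigma_W=\int W\,\dd\sigma$.

For a single recoiling parton, $W=\kt^2M^2f/s^2$. At LO in collinear
factorization we also have $\zeta=v$ and $u=0$, so that $f=\Phi(x_1,x_2)\,w(v)$.
Equations~(\ref{eq:LO}) and~(\ref{eq:dual}) give
\begin{equation}\label{eq:sigmaW}
\sigma_W^{p\A}=\cN\,\langle F^p\rangle_1\,\langle G^\A\rangle_2 ,
\end{equation}
and therefore
\begin{equation}\label{eq:ratio}
\frac{\sigma_W^{p\A}}{\sigma_W^{pp}}=\overline R_G(\bar x_2)\equiv
\frac{\int\dd x\;\varphi_2(x)\,xG^p(x)\,R_G(x)}{\int\dd x\;\varphi_2(x)\,xG^p(x)} .
\end{equation}
The right-hand side is the mean of $R_G$ in the chosen window, with a positive
weight. It tends to $R_G(\bar x_2,\mu^2)$ when $\Delta\to0$. Nothing has been
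assumed about the shape of $R_G$ or about the rapidity. Nuclear quarks, and with
them isospin effects, have dropped out.

\subsection{Cancellation of the power corrections}
\label{se:power}

Equation~(\ref{eq:sigmaW}) uses only the value of $f$ at $\psi=0$. The dependence
on $\psi$ is what removes the effect of multiple scattering. Inserting $W$ in
Eq.~(\ref{eq:hybrid2}), we obtain
\begin{equation}\label{eq:K}
\sigma_{1,W}=\cN\int\dd x_1\,\dd x_2\,\dd^2\bq\;\,
x_1F^p(x_1)\,\cG^\A(x_2,|\bq|)\,K(x_1,x_2,|\bq|),
\end{equation}
where
\[
K=\int_0^1\dd v\,H_1(v)\int_0^{2\pi}\frac{\dd\chi}{2\pi}\,f
\quad\mbox{for }\epsilon<1,\qquad K=0\quad\mbox{for }\epsilon\ge1 .
\]
We shall prove that, {\it for every $m\ge0$ and for all $x_1$, $x_2$ and $\bq$,}
\begin{equation}\label{eq:main}
\big|K(x_1,x_2,|\bq|)-\Phi(x_1,x_2)\big|\;\le\;
C_m\left(\frac{|\bq|^2}{Q^2}\right)^{m}e^{-m|L_1|-m|L_2|}.
\end{equation}
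The constant $C_m$ depends only on $m$, $\Delta$, $B$ and $R_{\rm iso}$. In
particular, all the terms beyond the first vanish in the expansion of $K$ in
powers of $|\bq|$. The proof has three steps.

\paragraph*{Circles inside $D$.}
Let $g$ be any function holomorphic for $z\in D$, ${\rm Re}\,\rho>0$, and let $f$
be given by Eq.~(\ref{eq:f}). We claim that, for every circle in $D$ with real
centre $v$ and radius $r$,
\begin{equation}\label{eq:mean}
\int_0^{2\pi}\frac{\dd\chi}{2\pi}\;f(v-re^{i\chi})=g\big(v,\;v(1-v)+r^2\big).
\end{equation}
Recovering a function from its averages over circles centred on a line is a
classical problem~\cite{circles}. Equation~(\ref{eq:f}) is a local solution for
analytic data. It is Kirchhoff's formula for the wave equation with one imaginary
coordinate, and we verify it directly.

Put $\tilde g(z,R)=g(z,z(1-z)+R)$. Then Eq.~(\ref{eq:f}) reads
\[
f(t+iu)=\frac{\partial}{\partial u}\;\frac12\int_{-u}^u\dd\tau\;
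\tilde g(t+i\tau,\,u^2-\tau^2),
\]
and the claim is that the average of $f$ is $\tilde g(v,r^2)$. Take first
$\tilde g=e^{\beta z}I_0(\gamma\sqrt R)$, where $I_0$ is the modified Bessel
function. The integral is then an average over unit vectors $\mathbf n$ in three
dimensions:
\[
\frac12\int_{-u}^u\dd\tau\;e^{i\beta\tau}I_0\big(\gamma\sqrt{u^2-\tau^2}\big)
=u\int\frac{\dd\Omega}{4\pi}\;e^{u(\gamma n_1+i\beta n_3)}
=\frac{\sinh\kappa u}{\kappa},
\]
with $\kappa^2=\gamma^2-\beta^2$. Thus $f=e^{\beta t}\cosh\kappa u$. The average
of $e^{\beta t\pm\kappa u}$ over the circle is
$e^{\beta v}I_0(r\sqrt{\beta^2+\kappa^2})=e^{\beta v}I_0(\gamma r)$, as required.

Expanding in $\beta$ and $\gamma^2$ proves the claim for all monomials in
$(z,R)$, hence for all polynomials in $(z,\rho)$. For a given circle, the
arguments of $g$ in Eqs.~(\ref{eq:f}) and~(\ref{eq:mean}) form a compact set.
This set lies in a product of two open discs on which $g$ is holomorphic. The
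Taylor series of $g$ and of $\partial g/\partial\rho$ converge uniformly on it,
and Eq.~(\ref{eq:mean}) follows.

Since $\xi_1$ and $\lambda$ are constant on the circle~(\ref{eq:circle}), we may
apply this to the function~(\ref{eq:g}). By Eqs.~(\ref{eq:xfromcircle})
and~(\ref{eq:inside}),
\begin{equation}\label{eq:exact}
\int_0^{2\pi}\frac{\dd\chi}{2\pi}\;f=\Phi(x_1,x_2)\,w(v)
\qquad\mbox{for}\quad\epsilon<v<1-\epsilon .
\end{equation}
In this range, and at finite $\bq$, the energy flow gives exactly the result that
a perfectly reconstructed jet would give.

\paragraph*{Decrease of the weight.}
We next show that, for all $a_1,a_2,m\ge0$,
\begin{equation}\label{eq:decay}
|f|\le C\left(\frac{\xi_1}{\bar x_1}\right)^{a_1}
\left(\frac{\xi_2}{\bar x_2}\right)^{a_2}e^{-m|y-y'|}.
\end{equation}
Here and below, $C$ denotes constants that do not depend on the kinematics. Let
$\zeta\in D$, $|\tau|\le|u|$ and $\delta=|z_\tau(1-z_\tau)|$. Then
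\begin{equation}\label{eq:chain}
\delta\le|\rho_\tau|\le|\zeta(1-\zeta)|
=\frac{1}{2[\cosh(y-y')+\cos\psi]}\le e^{-|y-y'|}.
\end{equation}
The first inequality holds because $z_\tau(1-z_\tau)$ has a positive real part
and $u^2-\tau^2\ge0$. The second holds because $\rho_\tau$ has the same real part
as $\rho_u=\zeta(1-\zeta)$, and an imaginary part that is no larger in modulus.

The numbers $|\rho_\tau|$, $|z_\tau|$ and $|1-\zeta|$ all lie between $\delta$
and $1$. The moduli of the two arguments of $\Phi$ in Eq.~(\ref{eq:g}) are
therefore at most $\xi_1/\delta$ and $\xi_2/\delta^3$. All the logarithms in
$\Phi$ and $w$ have imaginary parts bounded by $\pi$, so their Gaussians decrease
faster than any power. In particular $|w(z_\tau)|\le C\delta^{\,l}$ for every
$l$. Choosing $l=m+a_1+3a_2$, we find at $(z_\tau,\rho_\tau)$
\[
|g|+\left|\rho\,\frac{\partial g}{\partial\rho}\right|
\le C\left(\frac{\xi_1}{\bar x_1}\right)^{a_1}
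\left(\frac{\xi_2}{\bar x_2}\right)^{a_2}\delta^{\,m}.
\]
Since $|\rho_\tau|\ge u^2$, the last term of Eq.~(\ref{eq:f}) is at most
$2\sup_\tau|\rho\,\partial g/\partial\rho|$. With Eq.~(\ref{eq:chain}), this
proves Eq.~(\ref{eq:decay}) on the away side. On the support of $B$ one has
\[
\cosh(y-y')+\cos\psi\ge(1-\cos R_{\rm iso})\cosh(y-y'),
\]
so Eq.~(\ref{eq:near}) extends the bound to all $\psi$. The bound also shows that
particles collinear to either beam do not contribute to $W$.

\paragraph*{The remaining circles.}
Let $\epsilon<1$, and suppose that $v\le\epsilon$ or $v\ge1-\epsilon$. If
$\epsilon\le1/2$, then $v(1-v)\le\epsilon(1-\epsilon)$, so $r\le\epsilon$. One of
$|\zeta|$ and $|1-\zeta|$ is then at most $2\epsilon$ on the whole circle. The
larger of the two is always at least $1/2$, and $|\zeta|/|1-\zeta|=e^{y-y'}$.
Hence
\[
e^{-|y-y'|}\le4\epsilon ,
\]
an inequality which is trivial for $\epsilon>1/2$. We also have
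$|w(v)|\le C\epsilon^m$ for these values of $v$. Using Eq.~(\ref{eq:decay}) and
$\xi_i\le x_i$, we obtain
\[
|f|+|\Phi(x_1,x_2)\,w(v)|\le C\,e^{a_1L_1+a_2L_2}\,\epsilon^m .
\]
By Eqs.~(\ref{eq:dual}) and~(\ref{eq:exact}), only these values of $v$ contribute
to $K-\Phi$, which therefore obeys the same bound. For $\epsilon\ge1$ the bound
holds because $K=0$ and $\Phi\le Ce^{a_1L_1+a_2L_2}$. Finally,
$\epsilon=e^{-L_1-L_2}|\bq|^2/Q^2$. Taking $a_i=0$ if $L_i\ge0$ and $a_i=2m$ if
$L_i<0$ gives Eq.~(\ref{eq:main}).

\medskip
Let us spell out the consequence. By Eq.~(\ref{eq:Gint}), the difference between
the resummed cross section~(\ref{eq:K}) and the collinear
result~(\ref{eq:sigmaW}) is obtained by replacing $K$ with
$K-\Phi\,\theta(\mu-|\bq|)$. This kernel also obeys the bound~(\ref{eq:main}),
since $\Phi$ does so for $|\bq|\ge Q/2$. Any part of $\cG$ whose moments
$\langle|\bq|^{2m}\rangle$ are of order $Q_s^{2m}$ thus contributes to the
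difference less than any power of $Q_s^2/Q^2$. For example, a Gaussian dipole has
$\cG\propto|\bq|^2e^{-|\bq|^2/Q_s^2}$. It gives a relative correction
$2v^2Q_s^2/\kt^2$ to the integrand of the inclusive spectrum through $1/\bP^2$,
and no power correction to $\sigma_{1,W}$. What remains is the perturbative tail
of $\cG$ at $|\bq|\sim Q$, which belongs to the $\cO(\alpha_s)$ correction.

\subsection{Higher orders in the coupling}
\label{se:NLO}

We now return to leading twist and assume collinear factorization for
infrared-safe weights. At NLO,
\begin{equation}\label{eq:NLO}
\sigma_W^{p\A}=\cN\Big[\langle F^p\rangle_1\langle G^\A\rangle_2
+\alpha_s\sum_{i}\int_0^1\dd x\;T_i(x)\,xf_i^\A(x)+\cO(\alpha_s^2)\Big],
\end{equation}
where $i$ runs over all partons. The functions $T_i$ are the weighted NLO
partonic cross sections, folded with the densities of the proton beam. They do
not depend on the target. They are smooth, because a change of the incoming
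momentum fractions is a boost and a rescaling of the event, under which $W$
varies smoothly. By Eq.~(\ref{eq:decay}) they decrease faster than any power as
$x\to0$.

The correction to Eq.~(\ref{eq:ratio}) is therefore
\[
\frac{\alpha_s}{\langle F^p\rangle_1\langle G^p\rangle_2}
\sum_i\int_0^1\dd x\;T_i(x)\,xf_i^p(x)
\left[\frac{f_i^\A(x)}{f_i^p(x)}-\overline R_G(\bar x_2)\right].
\]
Differences between nuclear ratios affect Eq.~(\ref{eq:AG}) at order
$\alpha_s^0$. Here they are multiplied by $\alpha_s$.

This term can itself be measured and subtracted. We assume that the quark and
antiquark densities of the proton are known, and that they are linearly
independent functions of $x$.\footnote{A flavour with $q=\bar q$ in both beams is
counted once.} The $H_n$ are linearly independent polynomials, so there are
smooth functions $w_n$ of compact support in $(0,1)$ with
$\int\dd v\,w_nH_{n'}=\delta_{nn'}$. Likewise, there are smooth functions
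$\eta_G$ and $\eta_j$ of compact support in $(0,1)$ with
\[
\int\dd x\;\eta_G\,xF^p=1,\qquad
\int\dd x\;\eta_j\;e_{j'}^2\,xf^p_{\bar\jmath'}=\delta_{jj'} .
\]
Let $V=1/(1+e^{y'-y})$, $X_1=\xi_1/V$ and $X_2=\xi_2/(1-V)$. These are the
familiar estimators in which $\kt$ replaces the momentum of the
recoil~\cite{FGH}. At LO they equal $v$, $x_1$ and $x_2$. Define a weight $W_1$
by Eqs.~(\ref{eq:W}) and~(\ref{eq:near}), with $f$ replaced on the away side by
\[
\eta_G(X_1)\,T_G(X_2)\,w_1(V)+\sum_j\eta_j(X_1)\,T_j(X_2)\,w_3(V),
\]
where the $T_i$ are continued smoothly to zero beyond $x=1$. By
Eq.~(\ref{eq:LO}), the LO cross section weighted by $W_1$ is
$\cN\sum_i\int\dd x\,T_i\,xf_i^\A$ for any target. The weight $W-\alpha_sW_1$
therefore has no NLO correction.

The weight $W_1$ is again infrared safe, smooth under boosts and rescalings, and
rapidly decreasing. The step can thus be repeated on the first remaining term of
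the expansion. After $n$ steps, the weight
$W^{(n)}=W-\alpha_sW_1-\dots-\alpha_s^nW_n$ satisfies
\begin{equation}\label{eq:allorders}
\frac{\sigma^{p\A}_{W^{(n)}}}{\sigma^{pp}_{W^{(n)}}}
=\overline R_G(\bar x_2)+\cO(\alpha_s^{n+1}).
\end{equation}
No nuclear density is used in its construction. Proton densities appear only in
the terms of order $\alpha_s$ and beyond, and these terms do not affect the LO
cancellation of Section~\ref{se:power}.

\subsection{Extraction from $p$--A data alone}

Following Ref.~\cite{AG}, the $p$--$p$ reference can be replaced by the backward
hemisphere of the same $p$--A sample. Let $W_-$ be the weight $W$ with the signs
of all rapidities reversed. This exchanges the two beams in
Eq.~(\ref{eq:sigmaW}), so that
$\sigma^{p\A}_{W_-}=\cN\langle F^\A\rangle_1\langle G^p\rangle_2$. Hence
\begin{equation}\label{eq:fb}
\frac{\sigma^{p\A}_{W}}{\sigma^{p\A}_{W_-}}
=\frac{\overline R_G(\bar x_2)}{\overline R_F(\bar x_1)},\qquad
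\overline R_F(\bar x_1)=\frac{\langle F^\A\rangle_1}{\langle F^p\rangle_1}.
\end{equation}
At LO, $\overline R_F$ is the mean of $R_{F_2}$ in the first window. The
luminosity and the couplings cancel, and large $|y|$ is not required. The
construction of Section~\ref{se:NLO} applies unchanged to $W_-$, whose
corrections are also linear in the nuclear densities. Equation~(\ref{eq:fb}) can
therefore be made to hold to any fixed order.

As an example, take $\sqrt s=8.8$~TeV, $\bar x_1=0.05$ and
$\bar x_2=2.5\times10^{-5}$. The weight is then centred on photons with
$\kt\simeq5$~GeV and $|y|\simeq3.8$. The structure function ratio is needed only
around $x=0.05$, where it has been measured~\cite{NMC}, after evolution to the
scale $\mu$.

\section{Summary}

We have given an explicit weight, Eqs.~(\ref{eq:w}) and
(\ref{eq:g})--(\ref{eq:near}), for which the nuclear production ratio of isolated
photons equals the gluon ratio in a chosen window of $x$. The corresponding
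forward-over-backward ratio equals $\overline R_G/\overline R_F$. Only the photon
and the accompanying energy flow have to be measured. At LO, the smearing in $x$
outside the window and the quark channels are removed exactly, and the eikonal
power corrections of the gluon channel cancel at every twist. At leading twist,
both identities extend to any fixed order in $\alpha_s$.

These statements have limits. The cancellation of power corrections concerns
Eq.~(\ref{eq:hybrid}). It does not cover sub-eikonal terms~\cite{Fu}, power
corrections to the two channels that are projected out, or power corrections of
relative order $\alpha_s$, such as medium-induced radiation. Hadronization
corrections and soft activity correlated with the photon are not included either.
We have not computed the functions $T_i$, so the gain over Eq.~(\ref{eq:AG}) is
established parametrically and not by a numerical comparison. The weights take
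both signs, which costs statistics, especially for narrow windows and for the
flavour separation of Section~\ref{se:NLO}. The best resolution $\Delta$ for a
given luminosity and rapidity coverage remains to be determined by simulation.

\end{document}
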